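\documentclass[11pt,a4paper]{article}
\usepackage{times,amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\beqn{\begin{eqnarray}}
\def\eeqn{\end{eqnarray}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Optimal energy down-conversion by a remote Maxwell demon with quantum memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that a remote Maxwell demon with a quantum memory can make more work available at a distant machine than any classical demon and any one-way beam. We derive the optimal work for an arbitrary noisy line with a noiseless return. On a lossy thermal line, and after subtracting what a cold sink would provide, a classical demon gains no more than the energy that arrives. A quantum demon that sends $n\ll1$ photons per mode gains in addition $T\frac{r^2}{2+r}\,n\log(1/n)+O(n)$, where $r$ is the transmissivity reduced by the noise. We prove that this coefficient is optimal. The net conversion factor is therefore unbounded. For small loss the advantage survives if the return line is as lossy as the forward line.
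\end{abstract}

\section{Introduction}

Maxwell's demon turns knowledge of thermal fluctuations into work. The second law is safe because the demon must pay to reset its memory \cite{Landauer,Bennett}, and the gain is limited by the information it has acquired \cite{SU}. Such demons have been built with colloidal particles and with superconducting circuits \cite{Toyabe,Cottet}.

The payment and the gain need not occur in the same place. Hossenfelder \cite{H} proposed a demon that observes a distant machine and triggers a cell of $m$ elements whenever all of them are excited. The machine then emits up to $1+m$ times the energy it was sent. The price is that the work per cell falls exponentially with $m$. The signal is also assumed to escape thermal noise, and the best possible conversion is not determined.

Related proposals use the entanglement of a ground state \cite{Hotta}, a surface code \cite{AQ}, or collective couplings \cite{Oki}. Optimal results are known in two situations. If the correlations between a helper and a machine are supplied in advance, the work they can yield has been studied in \cite{MLA,JGW}, and for channels with a free reference system in \cite{BGD}. If nothing is supplied in advance and signals travel only one way, Tirone, Salvia and Giovannetti \cite{TSG} showed that coherent states deliver the most free energy through a thermal line. This is the benchmark that a remote demon has to beat.

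Here we let demon and machine interact in both directions. They start without correlations, and the machine pays for everything it does. We will see that a classical demon cannot beat the benchmark, but that a quantum demon can.

A similar effect is known in communication. Entanglement increases the capacity of a noisy line by a factor that grows logarithmically for weak signals \cite{HW,SZZ}, and a quantum return line is as good as entanglement \cite{Bowen}. That argument does not carry over to work. To make an entangled pair costs the machine $2T\log2$, which is more than the pair earns back. Our demon instead obtains entanglement from the signal by coherent state merging \cite{ADHW}, a use of decoupling in the spirit of \cite{delRio}. As it turns out, this costs the machine nothing.

In the following we describe this protocol, prove that it is optimal, and evaluate it for the thermal line.

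\section{Model for the remote quantum demon}

We set $\hbar=k_{\rm B}=1$ and use natural logarithms. Entropy, mutual information and relative entropy are $S$, $I$ and $D$. The binary entropy is $H_2$, and $g(x)=(1+x)\log(1+x)-x\log x$.

The machine {\bf M} sits in a bath at temperature $T$ and initially holds nothing. It has the usual operations of average-work thermodynamics \cite{SSP,RW}. It can take from the bath any system in its Gibbs state. It can apply any unitary to what it holds, and the decrease of mean energy is then counted as work. And it can discard a system or send it to the demon. Until section \ref{lossy} this return line is noiseless.

The demon {\bf D} has its own energy source and can perform any local operation. It reaches the machine only through a channel from a system $A$ to a system $B$, which we call the line. Every signal, whether it serves to probe or to control, counts as a use of the line. The Gibbs state of $B$ is $\gamma$. All systems are finite or are oscillators, in states of finite energy and entropy. We denote with $W(E)$ the largest work per use, in the limit of many uses, if the mean energy of $A$ per use is asymptotically at most $E$.

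Our main example is the thermal line. Here $A$ and $B$ are modes of frequency $\omega$, and $A$ is mixed on a beam splitter of transmissivity $\lambda$ with a bath mode of occupation $n_T=1/(e^{\omega/T}-1)$. For $0<\lambda<1$ we write
\beq
E=n\omega~,\quad \nu=(1-\lambda)n_T~,\quad r=\frac{\lambda}{1+\nu}~,\quad b=\lambda\log\Big(1+\frac1\nu\Big)~.
\eeq
We use the following facts from \cite{GGCH}. The line is a pure loss of transmissivity $r$ followed by a quantum-limited amplifier of gain $1+\nu$. The idler of this amplifier can be produced by heterodyning its input and preparing, for the outcome $y$, the coherent state $|\sqrt\nu\,\bar y\rangle$. The output entropy of $k$ copies of the line, or of the amplifier, is at least $kg(\nu)$, with equality for coherent states. Since $g$ is concave, an input with at most $n$ photons on average gives
\beq
g(\nu)\le S(B)\le g(\nu+\lambda n)\le g(\nu)+bn~. \label{SB}
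\eeq

\subsection{Simplified Case}

Let us first leave out the return line. The machine can extract the free energy of what arrives, and by the entropy bound
\beq
T\,D(\rho_{B^k}\|\gamma^{\otimes k})\le k\,(W_0+\lambda E)~,\qquad W_0=\nu\omega-Tg(\nu)+T\log(1+n_T)~. \label{beam}
\eeq
Coherent states attain this. It is the benchmark of \cite{TSG}.

The term $W_0$ is present even if the demon sends the vacuum, so we call it the dark work. For the lossless line considered in \cite{H} it is $T\log(1+n_T)$. The ratio $W/E=1+W_0/E$ can then be made as large as we like, with no exponential loss of work per mode. If the used modes are sent back to a demon at temperature $T_{\rm D}$ and reset reversibly, the pair gains $(T-T_{\rm D})g(n_T)$ from the heat $Tg(n_T)$, which is the Carnot efficiency.

This improves on \cite{H}, but for a mundane reason: the demon merely acts as a cold sink, like the night sky \cite{BBC}. To measure what the signal achieves we therefore use the more demanding net conversion factor
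\beq
h=\frac{W-W_0}{E}~.
\eeq
The beam has $h=\lambda$. We speak of net down-conversion if $h>1$.

\subsection{General Case} \label{protocol}

We need two tools, one thermodynamic and one from information theory.

By a long sequence of swaps with Gibbs systems, the machine can prepare a state $\sigma$ of full rank at a cost arbitrarily close to $TD(\sigma\|\gamma)$, where $\gamma$ is the Gibbs state of the system in question. With a sequence adapted to $\sigma$, it can use up a system that is in the state $\rho$ for a gain arbitrarily close to $T\Tr\rho(\log\sigma-\log\gamma)$ \cite{SSP,RW}.

Call a finite system $X$ with vanishing Hamiltonian a register, and let $|X|$ be its dimension. To blank it costs at most $T\log|X|$. If it is blank with probability $1-\epsilon$, it returns at least $T[(1-\epsilon)\log|X|-\log2]$, as one sees by taking for $\sigma$ the even mixture of the blank and the maximally mixed state. The machine can thus apply an isometry from a subspace of $X$ into a register $X'$ at the cost
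\beq
T\log(|X'|/|X|)~. \label{iso}
\eeq
It blanks $X'$, moves the content over, and uses up $X$. If the logarithms of the dimensions are $O(k)$ and the state lies in the subspace with probability $1-o(1)$, the correction to (\ref{iso}) is $o(k)$. The machine can also move the state $\rho$ of a finite system into a register $X$ of equal dimension, by swapping with a maximally mixed register and using up the system. This yields
\beq
T\,[D(\rho\|\gamma)+S(\rho)-\log|X|]~. \label{move}
\eeq

The second tool is the merging theorem \cite{ADHW}. Take $k$ copies of a pure state $\psi$ of finite systems $X,X',Z$. There is an isometry $U$ from a typical subspace of $X^k$ into two registers $F,C$ with
\beq
\log|F|=\frac k2I(X{:}X')+o(k)~,\qquad \log|C|=\frac k2I(X{:}Z)+o(k)~, \label{merge}
\eeq
after which $FZ^k$ is within trace distance $o(1)$ of the maximally mixed state times $\psi_Z^{\otimes k}$.

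Now choose a state $\rho_{MAK}$ of finite systems, purified by $Z$. The register $M$ will belong to the machine, $A$ is the signal, and $K$ is kept by the demon. For the moment $B$ is finite too. The two parties hold a stock of maximally entangled registers, measured by the logarithm of the dimension, and run a cycle of four steps. We omit terms $o(k)$.

\begin{itemize}
\item[] {\bf Step 1 (correlate)}: Consider the merging theorem for $X=AK$ and $X'=M$. Let $Z'$, with $\log|Z'|=kS(Z)$, purify the typical part of $Z^k$, and let $F'$ be maximally entangled with $F$. By Uhlmann's theorem, the state after $U$ is obtained from these two pairs, up to an error $o(1)$, by an isometry $V:F'Z'\to CM^k$. If necessary we enlarge $\log|C|$ by $o(k)$.

The parties run this backwards. They take $FF'$ from the stock. {\bf M} prepares $Z'$ in its reduced state, which costs only $o(k)$, applies $V$, and sends $C$. {\bf D} undoes $U$. They now share $\rho^{\otimes k}$, and the stock has dropped by $\frac k2I(M{:}AK)$. Since $\frac12I(AK{:}Z)-\frac12I(AK{:}M)=S(Z)-S(M)$, the cost (\ref{iso}) is $kT[\log|M|-S(M)]$.

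\item[] {\bf Step 2 (signal)}: {\bf D} sends $A^k$ through the line.

\item[] {\bf Step 3 (extract)}: {\bf M} moves $B^k$ into a register and applies the merging isometry for $X=MB$ and $X'=K$. Now $\log|FC|=kS(MB)$, so by (\ref{iso}) and (\ref{move}) it gains
\[
kT\,[D(\rho_B\|\gamma)+I(M{:}B)+\log|M|-S(M)]~.
\]

\item[] {\bf Step 4 (return)}: {\bf M} sends $C$ and keeps $F$. Since $F$ is decoupled from the environment, {\bf D} can isolate from $CK^k$ a register maximally entangled with it, and erases the rest. The stock grows by $\frac k2I(MB{:}K)$ at no cost to {\bf M}.
\end{itemize}

To sum up the cycle we define
\beqn
\Gamma_0&=&D(\rho_B\|\gamma)+I(M{:}B)~,\\
\Gamma_1&=&D(\rho_B\|\gamma)+I(MK{:}B)-I(M{:}A|K)~.
\eeqn
By the chain rule, $\Gamma_1-\Gamma_0=I(MB{:}K)-I(M{:}AK)$. Each use of the line thus yields the work $T\Gamma_0$ and changes the stock by $(\Gamma_1-\Gamma_0)/2$. If the change is negative, the machine makes up for it by preparing entangled registers and sending one half, which costs $2T$ per unit. The initial stock is bought in the same way. We let $k\to\infty$ for a fixed number of cycles, so that all errors vanish, and then let the number of cycles grow, so that the initial cost is negligible. The work per use is then $T\min\{\Gamma_0,\Gamma_1\}$.

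\section{Optimal Conversion Factor}

\subsection{Arbitrary Line}

{\bf Result 1.} {\it For a line between finite systems, and for the thermal line, we have at $E>0$
\beq
W(E)=T\,\sup\,\min\{\Gamma_0,\Gamma_1\}~. \label{main}
\eeq
The supremum is over states $\rho_{MAK}$ in which $A$ has mean energy at most $E$. It suffices to take $M$ and $K$ finite and $A$ supported on finitely many levels.}
\medskip

We first remove the restriction to finite systems. Write
\beqn
\Gamma_0&=&D(\rho_{MB}\|\rho_M\otimes\gamma)~,\nonumber\\
\Gamma_1&=&D(\rho_{MKB}\|\rho_{MK}\otimes\gamma)+I(K{:}A)-I(MK{:}A)~. \label{rel}
\eeqn
Truncate $M$, $K$ and $A$ by channels that keep the lowest $d$ levels and replace the others by the ground state. This increases neither the energy nor $I(MK{:}A)$. If $B$ is a mode, write its photon number as $dj+l$ with $0\le l<d$. The mode is then a product of two non-interacting systems, and the machine can discard $j$. The terms with a plus sign in (\ref{rel}) are relative entropies and hence lower semicontinuous, so nothing is lost as $d\to\infty$. The protocol of section \ref{protocol} therefore attains (\ref{main}).

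To see that no protocol does better, let $M$ stand for everything the machine holds at some moment, with Gibbs state $\gamma_M$. Let $L$ be everything the demon holds, and $w$ the work gained so far. For $\mu=0$ and $\mu=1$ we follow
\beq
\Phi_\mu=\frac wT+D(\rho_M\|\gamma_M)+\mu\,I(M{:}L)~.
\eeq
For $\mu=1$ this is the familiar free energy with side information \cite{SU,MLA}. It starts at zero and is never smaller than $w/T$.

Taking a Gibbs system or applying a unitary leaves $\Phi_\mu$ unchanged, and the demon's local operations do not increase it. If the machine holds $M'C$ and parts with $C$, the second term drops by $D(\rho_C\|\gamma_C)+I(M'{:}C)$. If $C$ is discarded, the third term does not grow. If $C$ is sent to the demon, the mutual information grows by
\beq
I(M'{:}CL)-I(M'C{:}L)=I(M'{:}C)-I(C{:}L)\le I(M'{:}C)~.
\eeq
So $\Phi_\mu$ can grow only in a use of the line. There $L=AK$, and the increase is exactly $\Gamma_\mu$.

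The work per use is thus at most $T$ times the average of $\Gamma_0$ over the uses, and also at most $T$ times the average of $\Gamma_1$. Now mix the states of all uses with equal weights, and give a copy of the label to both $M$ and $K$. By (\ref{rel}), $\Gamma_0$ and $\Gamma_1$ of such a labelled mixture are the averages, and so is the energy. The same mixing shows that the right side of (\ref{main}) is concave and hence continuous at $E>0$. This proves Result 1.

We call a demon classical if it keeps only a classical record between its emissions. It may measure the returning systems in any way, and each emission may be any state of any number of modes. The protocol of \cite{H}, with its output light converted into work, is of this kind. Given the record $x$, the signal is then independent of $M$. Hence $I(M{:}A|K)=0$ and $I(MK{:}B)=I(K{:}B)$, and $\Phi_1$ grows in an emission of $k$ modes by the average of $D(\rho^x_{B^k}\|\gamma^{\otimes k})$. With (\ref{beam}) we find that the optimum of all classical demons on the thermal line is
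\beq
h_{\rm cl}=\lambda~. \label{classical}
\eeq
No classical demon achieves net down-conversion.

\subsection{Thermal Line} \label{thermal}

{\bf Result 2.} {\it On the thermal line with $0<\lambda<1$ and $0<n\le1/2$, the optimal net conversion factor is
\beq
h=\lambda+\frac T\omega\left[\frac{r^2}{2+r}\log\frac1n+\theta\right]~,\qquad -(b+2)\le\theta\le b+17~. \label{h}
\eeq}

We begin with the lower bound. The demon entangles the signal with a qubit $A'$ in the state $\sqrt{1-n}\,|00\rangle+\sqrt n\,|11\rangle$. Let $J=I(A'{:}B)$ and $H=H_2(n)$. We take a labelled mixture in which $A'$ belongs to the machine with probability $\alpha$, and to the demon otherwise. The first kind of use spends entanglement to gain work, and the second kind earns entanglement. We get
\beq
\Gamma_0=D(\rho_B\|\gamma)+\alpha J~,\qquad \Gamma_1=D(\rho_B\|\gamma)+J-2\alpha H~.
\eeq
The two agree for $\alpha=J/(J+2H)$. With (\ref{SB}) this gives
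\beq
W\ge W_0+\lambda E+T\left[\frac{J^2}{J+2H}-bn\right]~. \label{low}
\eeq

To bound $J$ we heterodyne $B$, which up to a rescaling is the same as heterodyning before the amplifier. Given the outcome, $A'$ is in a mixture of two pure states, according to whether or not the photon was lost. The loss has total probability $(1-r)n$, so the mean entropy of $A'$ is at most $H_2((1-r)n)$. Hence
\beq
J\ge H_2(n)-H_2((1-r)n)\ge rn\log\frac{1-n}n\ge r(H-2n)~.
\eeq
As a function of $J$, the fraction in (\ref{low}) has a slope between $0$ and $1$. It is therefore at least $r^2H/(2+r)-2n$. Since $H\ge n\log(1/n)$, we have $\theta\ge-(b+2)$.

The origin of the gain is now apparent. Entangling the signal spoils only $O(n)$ of its free energy, but it leaves correlations of order $n\log(1/n)$, and Step 4 collects these for free.

\subsection{Upper Limit}

The upper bound must hold for memories of any size. It rests on the fact that two systems cannot both hold the same logarithmically enhanced information about a weak signal. Relative entropy is known to be nearly superadditive if the reference state is nearly a product \cite{CLP}. We need a version for arbitrarily correlated reference states. For positive operators, let $D(P\|\Sigma)=\Tr[P(\log P-\log\Sigma)-P+\Sigma]$.

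\medskip\noindent
{\bf Lemma.} {\it Let $P$ and $\Sigma$ be positive operators on a finite system $XX'$ with $P\le\kappa\Sigma$ and $\kappa\ge1$. Let $\psi$ and $\phi$ be vectors on a larger system that purify $P$ and $\Sigma$. Then
\beq
D(P_X\|\Sigma_X)+D(P_{X'}\|\Sigma_{X'})\le D(P\|\Sigma)+(9+2\log\kappa)\,\|\psi-\phi\|^2~. \label{lemma}
\eeq}

For the proof we use the integral representation of \cite{LR}. Let $\delta=P-\Sigma$, and let $\delta_{ij}$ be its matrix element between eigenvectors of $\Sigma$ and $P$ with eigenvalues $\sigma_i$ and $p_j$. Then
\beq
D(P\|\Sigma)=\int_0^\infty\frac{q(t)\,dt}{(1+t)^2}~,\qquad q(t)=\sum_{ij}\frac{|\delta_{ij}|^2}{\sigma_i+tp_j}~,
\eeq
where terms with $\sigma_i=p_j=0$ are omitted. Completing the square gives
\beq
q(t)=\max_z\left\{2\,{\rm Re}\Tr z^\dagger\delta-\Tr\Sigma zz^\dagger-t\Tr Pz^\dagger z\right\}~, \label{var}
\eeq
with the maximum at $z_{ij}=\delta_{ij}/(\sigma_i+tp_j)$. For this maximizer, $u(t)=\Tr\Sigma zz^\dagger$ obeys
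\beq
\int_0^1u(t)\,dt=\sum_{ij}|\delta_{ij}|^2\int_0^1\frac{\sigma_i\,dt}{(\sigma_i+tp_j)^2}\le q(1)~. \label{u}
\eeq
We mark the same quantities for the marginals with an index. By (\ref{var}), $q_X$ and $q_{X'}$ are at most $q$.

For $t\le1/\kappa$ we insert $z=z_X+z_{X'}$ into (\ref{var}). This gives
\beq
q_X+q_{X'}-q\le2\,{\rm Re}\Tr\Sigma z_Xz_{X'}^\dagger+2t\,{\rm Re}\Tr Pz_X^\dagger z_{X'}~.
\eeq
The first term on the right is at most $u_X+u_{X'}$. In the second term the two operators act on different systems, so we may exchange their order. It is therefore at most
\beq
t\Tr P\,(z_Xz_X^\dagger+z_{X'}z_{X'}^\dagger)\le t\kappa\,(u_X+u_{X'})\le u_X+u_{X'}~.
\eeq
By (\ref{u}), this range of $t$ contributes at most $4q(1)$ to the difference of the relative entropies.

For $t>1/\kappa$ we simply use $q_X+q_{X'}-q\le q(t)\le q(1)\max\{1,1/t\}$. This contributes at most $(\log\kappa+\frac12)\,q(1)$.

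Finally, with $\chi=\psi-\phi$, the bracket in (\ref{var}) at $t=1$ equals
\beq
2\,{\rm Re}\langle z\psi|\chi\rangle-\|z\psi\|^2+2\,{\rm Re}\langle\chi|z^\dagger\phi\rangle-\|z^\dagger\phi\|^2\le2\|\chi\|^2~.
\eeq
Thus $q(1)\le2\|\psi-\phi\|^2$, which proves the lemma.

\medskip
Now take a finite state in (\ref{main}) with at most $n$ photons on average, and let $\Omega$ be its purification on $MAKZ$. Let $Y_s$ be the outcome of heterodyning $A$ after a pure loss of transmissivity $s$, and let $G$ be the vacuum distribution $e^{-|y|^2}/\pi$. For any part $X$ of $MKZ$ we define
\beq
\Delta_X(s)=D(\rho_{XY_s}\|\rho_X\otimes G)=I(X{:}Y_s)+D(Y_s\|G)~,
\eeq
and write $Y=Y_1$ and $\Delta_X=\Delta_X(1)$. The Holevo bound gives $I(X{:}Y)\le S(A)\le g(n)$. The Wehrl entropy is at least one \cite{Lieb} and the mean of $|y|^2$ is at most $n+1$, so $D(Y\|G)\le n$. Hence
\beq
\Delta_X\le g(n)+n~. \label{Dmax}
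\eeq

{\it The machine learns little more than a heterodyne detector.} Let $\bar X$ purify $X$ and the input of the amplifier, and let $\tilde B$ be the idler. The idler can be prepared from $Y_r$, so $I(\bar X{:}\tilde B)\le I(\bar X{:}Y_r)$. Given $Y_r$, the state of $X\bar X$ is pure. Therefore
\beq
S(XB)=S(\bar X\tilde B)\ge S(\tilde B)+S(\bar X|Y_r)=S(\tilde B)+S(X|Y_r)~.
\eeq
For a pure input the two outputs of the amplifier have equal entropy, so by concavity $S(\tilde B)\ge g(\nu)$ for every input. With (\ref{SB}) we obtain $I(X{:}B)\le\Delta_X(r)+bn$.

{\it Loss reduces this information in proportion.} We use Han's argument \cite{Han}. Split $A$ evenly over $k$ modes, with vacuum in the other ports, and heterodyne each of them. The outcomes $y_1,\dots,y_k$ are exchangeable. A unitary rotation turns $y_1,\dots,y_j$ into $Y_{j/k}$ and $j-1$ independent vacuum outcomes. It follows that
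\beq
\Delta_X\Big(\frac jk\Big)-\Delta_X\Big(\frac{j-1}k\Big)=D(\rho_{Xy_1\dots y_j}\|\rho_{Xy_1\dots y_{j-1}}\otimes G)~.
\eeq
Discarding $y_1$ shows that these increments do not decrease with $j$. Since $\Delta_X(0)=0$, we get $\Delta_X(s)\le s\Delta_X$ for rational $s$. By data processing $\Delta_X(s)$ is monotone, so this holds for all $s$. Thus
\beq
I(X{:}B)\le r\Delta_X+bn~. \label{first}
\eeq

{\it Information about the signal requires entanglement.} For disjoint parts $X$ and $X'$ of $MKZ$ we apply the lemma to
\beq
P_y=\langle y|\rho_{XX'A}|y\rangle~,\qquad\Sigma_y=e^{-|y|^2}\rho_{XX'}~,\qquad\kappa=e^{|y|^2}~,
\eeq
with the purifications $\psi_y=|0\rangle_A\otimes\langle y|\Omega\rangle$ and $\phi_y=e^{-|y|^2/2}\,\Omega$. Let $\Omega_\perp$ be the component of $\Omega$ in which $A$ is not in the vacuum, and let $p=\|\Omega_\perp\|^2\le n$. The vacuum components cancel, and
\beq
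\|\psi_y-\phi_y\|^2=\|\langle y|\Omega_\perp\rangle\|^2+p\,e^{-|y|^2}~.
\eeq
We integrate (\ref{lemma}) with the measure $d^2y/\pi$. The relative entropies become the $\Delta$'s, and the error term is at most $9p+2(n+p)+11p\le24n$. So
\beq
\Delta_X+\Delta_{X'}\le\Delta_{XX'}+24n~. \label{super}
\eeq
Given $Y$, the state of $MKZ$ is pure, so $S(M|KY)+S(M|ZY)=0$. Likewise $S(M|Z)=-S(M|AK)$. These two identities and (\ref{super}) give
\beqn
I(M{:}A|K)&=&I(M{:}Y|K)+I(M{:}Y|Z)\nonumber\\
&=&(\Delta_{MK}-\Delta_K)+(\Delta_{MZ}-\Delta_Z)~\ge~2\Delta_M-48n~. \label{second}
\eeqn

Putting (\ref{Dmax}), (\ref{first}) and (\ref{second}) together, we have
\beqn
\Gamma_0&\le&D(\rho_B\|\gamma)+bn+r\Delta_M~,\\
\Gamma_1&\le&D(\rho_B\|\gamma)+bn+r\,(g(n)+n)-2\Delta_M+48n~.
\eeqn
In the average with weights $2/(2+r)$ and $r/(2+r)$, the unknown $\Delta_M$ drops out. With (\ref{beam}) and $r\le1$ we arrive at
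\beq
W\le W_0+\lambda E+T\left[\frac{r^2}{2+r}\,g(n)+\Big(b+\frac{49}3\Big)n\right]~.
\eeq
For $n\le1/2$ we have $g(n)\le n\log(1/n)+3n/2$. Since $r^2/(2+r)\le1/3$, this gives $\theta\le b+17$ and completes the proof of Result 2.

\subsection{Lossy Return Line} \label{lossy}

One might suspect that the gain is an artifact of the perfect return line. Let us therefore replace it with thermal lines that have the same transmissivity $\lambda$ and the same temperature. The machine may use several return modes per signal mode, and it pays for preparing them. The classical limit (\ref{classical}) still holds, because a perfect return can simulate a lossy one.

\medskip\noindent
{\bf Result 3.} {\it Let the signal have frequency $\omega=T\log(2-\lambda)$ and the return modes frequency $T$. For every $h_0>0$ there is an $n>0$ such that, for all $\lambda<1$ sufficiently close to one, the demon achieves $W-W_0\ge h_0Tn$, and hence
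\beq
h\ge\frac{h_0}{1-\lambda}~.
\eeq}

With this choice $\nu=1$ and $\omega\le T(1-\lambda)$. For $\lambda\ge1/2$ we have $r^2/(2+r)\ge1/36$ and $b<1$. Fix $n$ such that $\frac1{36}\log(1/n)\ge h_0+4$. With a perfect return, the protocol of section \ref{thermal} then gains $W-W_0>(h_0+1)Tn$. The logarithm of the dimension that it sends back per signal mode is at most $S(AK)+S(MB)+S(M)$. This is bounded independently of $\lambda$, because $A$, $K$ and $M$ have fixed dimensions and $B$ has fewer than two photons on average. It is therefore enough to show that the cost per unit sent goes to zero as $\lambda\to1$.

Let $\gamma'$ be the Gibbs state of a return mode, and let $\sigma$ be its normalized restriction to $d$ levels. For every rate $R$ below the coherent information $I_{\rm c}(\sigma)$ of the line, there are quantum codes with vanishing error that lie in the typical subspace of many copies of $\sigma$ \cite{Devetak,HHWY}. The machine cools the return modes to the vacuum, writes its register into such a code, and uses up the emptied register. The first two operations cost the free energy of the vacuum and the energy of $\sigma$, and the third returns $TR$. The cost per return mode is thus
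\beq
T\,[D(\sigma\|\gamma')+S(\sigma)-R]~.
\eeq
The first term is as small as we like for large $d$, while $S(\sigma)$ stays away from zero. For fixed $d$, the line truncated to $d$ levels tends to the identity as $\lambda\to1$, so $R$ can be taken to approach $S(\sigma)$. The total cost per signal mode is then below $Tn$ for $\lambda$ close enough to one, which proves Result 3.

\section{Discussion}

A remote demon can replace the transmission of energy by the transmission of information in a strong sense. Even on a noisy line, and even after subtracting the work a cold sink would provide, the work per energy sent has no upper bound. But the demon needs a quantum memory for this. The second law is not at stake, since the demon pays at its own location for the pure states it uses.

Two features of the result are worth noting. First, if the entanglement were supplied for free, as in \cite{BGD}, only $\Gamma_0$ would matter, and the estimates above would give the coefficient $r$. The smaller value $r^2/(2+r)$ is the exact price of having to earn it. Second, Result 2 holds also for $\nu\ge\lambda$, where the forward line breaks all entanglement. The entanglement is then created on the way back.

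Our results are limits of principle. They concern the average work of many uses, with ideal collective operations and no restriction on time. The gain requires weak signals and is a small addition to the dark work, and Result 3 requires very small loss. We have found only the leading term of (\ref{main}) in closed form. The optimum for a return line of fixed loss remains open.

\begin{thebibliography}{99}
\small
\bibitem{Landauer} R.~Landauer, IBM J.\ Res.\ Dev.\ {\bf 5}, 183 (1961).
\bibitem{Bennett} C.~H.~Bennett, Int.\ J.\ Theor.\ Phys.\ {\bf 21}, 905 (1982).
\bibitem{SU} T.~Sagawa and M.~Ueda, Phys.\ Rev.\ Lett.\ {\bf 100}, 080403 (2008).
\bibitem{Toyabe} S.~Toyabe {\it et al.}, Nature Phys.\ {\bf 6}, 988 (2010).
\bibitem{Cottet} N.~Cottet {\it et al.}, Proc.\ Natl.\ Acad.\ Sci.\ USA {\bf 114}, 7561 (2017).
\bibitem{H} S.~Hossenfelder, {\it The remote Maxwell demon as energy down-converter}, arXiv:1408.3797.
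\bibitem{Hotta} M.~Hotta, Phys.\ Lett.\ A {\bf 372}, 5671 (2008).
\bibitem{AQ} M.~Y.~Abd-Rabbou and C.-F.~Qiao, arXiv:2605.14924.
\bibitem{Oki} S.~Oki, Y.~Kadono, K.~Tojo, T.~Sagawa and K.~Funo, arXiv:2606.27868.
\bibitem{MLA} B.~Morris, L.~Lami and G.~Adesso, Phys.\ Rev.\ Lett.\ {\bf 122}, 130601 (2019).
\bibitem{JGW} K.~Ji, G.~Gour and M.~M.~Wilde, arXiv:2503.09012.
\bibitem{BGD} H.~Badhani, Dhanuja G.~S.\ and S.~Das, arXiv:2510.23731.
\bibitem{TSG} S.~Tirone, R.~Salvia and V.~Giovannetti, Phys.\ Rev.\ Lett.\ {\bf 127}, 210601 (2021).
\bibitem{HW} A.~S.~Holevo and R.~F.~Werner, Phys.\ Rev.\ A {\bf 63}, 032312 (2001).
\bibitem{SZZ} H.~Shi, Z.~Zhang and Q.~Zhuang, Phys.\ Rev.\ Applied {\bf 13}, 034029 (2020).
\bibitem{Bowen} G.~Bowen, IEEE Trans.\ Inf.\ Theory {\bf 50}, 2429 (2004).
\bibitem{ADHW} A.~Abeyesinghe, I.~Devetak, P.~Hayden and A.~Winter, Proc.\ R.\ Soc.\ A {\bf 465}, 2537 (2009).
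\bibitem{delRio} L.~del Rio, J.~\AA berg, R.~Renner, O.~Dahlsten and V.~Vedral, Nature {\bf 474}, 61 (2011).
\bibitem{SSP} P.~Skrzypczyk, A.~J.~Short and S.~Popescu, Nature Commun.\ {\bf 5}, 4185 (2014).
\bibitem{RW} D.~Reeb and M.~M.~Wolf, New J.\ Phys.\ {\bf 16}, 103011 (2014).
\bibitem{GGCH} V.~Giovannetti, R.~Garc\'ia-Patr\'on, N.~J.~Cerf and A.~S.~Holevo, Nature Photon.\ {\bf 8}, 796 (2014); V.~Giovannetti, A.~S.~Holevo and R.~Garc\'ia-Patr\'on, Commun.\ Math.\ Phys.\ {\bf 334}, 1553 (2015).
\bibitem{BBC} S.~J.~Byrnes, R.~Blanchard and F.~Capasso, Proc.\ Natl.\ Acad.\ Sci.\ USA {\bf 111}, 3927 (2014).
\bibitem{CLP} \'A.~Capel, A.~Lucia and D.~P\'erez-Garc\'ia, arXiv:1705.03521.
\bibitem{LR} A.~Lesniewski and M.~B.~Ruskai, J.\ Math.\ Phys.\ {\bf 40}, 5702 (1999).
\bibitem{Lieb} E.~H.~Lieb, Commun.\ Math.\ Phys.\ {\bf 62}, 35 (1978).
\bibitem{Han} T.~S.~Han, Inf.\ Control {\bf 36}, 133 (1978).
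\bibitem{Devetak} I.~Devetak, IEEE Trans.\ Inf.\ Theory {\bf 51}, 44 (2005).
\bibitem{HHWY} P.~Hayden, M.~Horodecki, A.~Winter and J.~Yard, Open Syst.\ Inf.\ Dyn.\ {\bf 15}, 7 (2008).
\end{thebibliography}

\end{document}
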